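\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\wh}{\widehat}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title[Nonlinear biseparating maps are locally determined]{A short proof that nonlinear biseparating maps are locally determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Leung showed that a bijection $T$ between basic and compatible spaces of vector-valued functions is biseparating, in their nonlinear sense, exactly when it is locally determined. We give a short proof of this theorem. The point is that a biseparating map preserves inclusions between supports of differences $f-g$, even when the two differences have no function in common. This follows from the definition once two auxiliary functions have been chosen. As an application, we give a brief proof that realcompact spaces are homeomorphic if there is a biseparating map between their spaces of continuous vector-valued functions.
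\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

A compact Hausdorff space $X$ can be recovered from the ring $C(X)$, by the theorem of Gelfand and Kolmogorov \cite{GK}, and from the lattice $C(X)$, by the theorem of Kaplansky \cite{K}. Both structures detect when two functions are disjoint. Disjointness also makes sense for vector-valued functions, and there is a large literature on bijections that preserve it in both directions. We refer to \cite{A} for additive maps, and to \cite{C} and the survey \cite{LT} for general theories of such bijections.

Feng and Leung \cite{FL} call a possibly nonlinear bijection $T$ {\em biseparating} if it preserves disjointness, in both directions, relative to every base function $h$. Their fundamental theorem \cite[Theorem 2.8]{FL} concerns function spaces that are ``basic'' and ``compatible''. It says that $T$ is biseparating if and only if it is {\em locally determined}: there is an inclusion preserving bijection $\theta$ between supports such that $f=g$ on $U$ exactly when $Tf=Tg$ on $\theta(U)$. Their descriptions of biseparating maps on spaces of continuous, uniformly continuous and Lipschitz functions all rest on this result. The purpose of this note is to prove it, in the same generality, by a simpler argument.

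The only earlier proof known to us is the one in \cite{FL}. It starts from a nonlinear form of a lemma of Araujo \cite[Lemma 4.2]{A}, which compares the supports of $f-h$ and $g-h$. This yields one map $\theta_h$ on supports for each base function $h$, and the difficulty is to show that these maps coincide. A lemma on supports is used to prove that $\theta_f(U)=\theta_g(U)$ when $f=g$ on $U$. The general case is then reduced to this one by contradiction, using the inverse of $\theta_f$. The converse needs a further lemma, which recovers disjointness from the ordering of supports. See \cite[Propositions 2.1, 2.2, 2.4, 2.5 and Lemmas 2.3, 2.7]{FL}.

We do not construct the maps $\theta_h$. Writing $\wh{C}(u)$ for the support of $u$, we prove directly that
\[
\wh{C}(f-g)\subseteq \wh{C}(f'-g') \implies \wh{C}(Tf-Tg)\subseteq \wh{C}(Tf'-Tg')
\]
for any four functions. The formula $\theta(\wh{C}(f-g))=\wh{C}(Tf-Tg)$ then defines the required map at once. As in \cite[Proposition 2.5]{FL}, we use compatibility to glue two functions together. The new step is to take {\em two} gluings that differ at the point under consideration, and to use one of them as the base function. Nothing but the definition of a biseparating map is then needed. A single gluing gives the converse.

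The proof occupies \S\ref{s2} and uses no outside results. In \S\ref{s3}, which is not needed for the main theorem, the four-function statement is used to shorten the proof of \cite[Theorem 3.8]{FL} on realcompact spaces.

\section{Generalities}\label{s2}

The definitions in this section are those of \cite{FL}. Fix sets $X,Y$, real or complex vector spaces $E,F$, and vector subspaces $A(X,E)\subseteq E^X$ and $A(Y,F)\subseteq F^Y$. Notions introduced for $A(X,E)$ are also used for $A(Y,F)$.

A {\em carrier} is a set of the form $C(u)=\{x\in X: u(x)\neq 0\}$ with $u\in A(X,E)$. The {\em support} $\wh{C}(u)$ is the complement of the union of all carriers that miss $C(u)$. Thus $C(u)\subseteq\wh{C}(u)$, and {\em $x\notin\wh{C}(u)$ if and only if $u$ vanishes on some carrier containing $x$}. The family of all supports is denoted by $\cD(X)$. The space $A(X,E)$ is
\begin{enumerate}
\item {\em basic} if, for any carriers $C_1,C_2$ and any $x\in C_1\cap C_2$, some carrier $C$ satisfies $x\in C\subseteq C_1\cap C_2$;
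\item {\em compatible} if, for any $f\in A(X,E)$, $D\in\cD(X)$ and $x\notin D$, some $g\in A(X,E)$ vanishes on $D$ and agrees with $f$ on a carrier containing $x$.
\end{enumerate}

Write $f\perp_h g$ if $C(f-h)\cap C(g-h)=\emptyset$, and write $\perp$ for $\perp_0$. A bijection $T:A(X,E)\to A(Y,F)$ is {\em biseparating} if
\[ f\perp_h g\iff Tf\perp_{Th}Tg \quad\text{for all } f,g,h\in A(X,E). \]
A carrier that misses $C(u)$ also misses $\wh{C}(u)$. Hence {\em two functions that agree on $C(u)$ agree on $\wh{C}(u)$}. In particular, $f\perp_h g$ says that $f=h$ on $\wh{C}(g-h)$. So a bijection $T$ is biseparating exactly when, for all $f,g,h$,
\begin{equation}\label{bisep}
f=h \text{ on } \wh{C}(g-h) \iff Tf=Th \text{ on } \wh{C}(Tg-Th).
\end{equation}
We refer to $h$ as the {\em base} in (\ref{bisep}).

The two hypotheses on the function spaces enter only through the following restatement.

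\begin{lem}\label{glue}
Let $A(Y,F)$ be basic and compatible. Given $p,q\in A(Y,F)$, $D\in\cD(Y)$ and $y\notin D$, there are $r,z\in A(Y,F)$ such that $z(y)\neq0$,
\[ r=p \text{ on } \wh{C}(z), \qquad r=q \text{ on } D, \qquad z=0 \text{ on } D. \]
\end{lem}

\begin{proof}
Apply compatibility to $p-q$ and add $q$. This gives $r$ with $r=q$ on $D$ and $r=p$ on a carrier $C_1\ni y$. By the definition of a support, some carrier $C_2\ni y$ misses $D$. Since the space is basic, there is $z$ with $y\in C(z)\subseteq C_1\cap C_2$.
\end{proof}

The next proposition is the heart of the proof. Its special case $g=g'$ is the form of Araujo's lemma found in \cite[Proposition 2.1]{FL}, which we do not assume.

\begin{prop}\label{four}
Let $T:A(X,E)\to A(Y,F)$ be biseparating, where $A(Y,F)$ is basic and compatible. For all $f,g,f',g'\in A(X,E)$,
\[
\wh{C}(f-g)\subseteq \wh{C}(f'-g') \implies \wh{C}(Tf-Tg)\subseteq \wh{C}(Tf'-Tg').
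\]
\end{prop}

\begin{proof}
Let $y\notin D=\wh{C}(Tf'-Tg')$. Take $r,z$ from Lemma \ref{glue} with $p=Tg$ and $q=Tg'$, and put $k=T^{-1}r$, $l=T^{-1}(r+z)$. Then $y\in C(Tl-Tk)$,
\[ Tk=Tl=Tg' \text{ on } D, \qquad Tg=Tk \text{ on } \wh{C}(Tl-Tk). \]
By (\ref{bisep}), with bases $g'$ and $k$ respectively,
\[ k=l=g' \text{ on } \wh{C}(f'-g'), \qquad g=k \text{ on } \wh{C}(l-k). \]
Since $C(f-g)\subseteq\wh{C}(f'-g')$, the first statement shows that $C(l-k)$ misses $C(f-g)$. Together with the second, this gives $f=g=k$ on $\wh{C}(l-k)$. By (\ref{bisep}) with base $k$, we get $Tf=Tg=Tk$ on $\wh{C}(Tl-Tk)$. So $Tf-Tg$ vanishes on a carrier containing $y$, that is, $y\notin\wh{C}(Tf-Tg)$.
\end{proof}

\begin{Def}\label{local}
A bijection $T:A(X,E)\to A(Y,F)$ is {\em locally determined} if some inclusion preserving bijection $\theta:\cD(X)\to\cD(Y)$ satisfies
\begin{equation}\label{loc}
f=g \text{ on } U \iff Tf=Tg \text{ on } \theta(U)
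\end{equation}
for all $f,g\in A(X,E)$ and all $U\in\cD(X)$.
\end{Def}

\begin{thm}[Feng and Leung]\label{main}
Let each of $A(X,E)$ and $A(Y,F)$ be basic and compatible. Then a bijection $T:A(X,E)\to A(Y,F)$ is biseparating if and only if it is locally determined.
\end{thm}

\begin{proof}
Let $T$ be biseparating. Every support in $X$ has the form $\wh{C}(f-g)$, and every support in $Y$ has the form $\wh{C}(Tf-Tg)$. By Proposition \ref{four}, applied to $T$ and to $T^{-1}$, the formula
\[ \theta(\wh{C}(f-g))=\wh{C}(Tf-Tg) \]
therefore defines a bijection $\theta:\cD(X)\to\cD(Y)$ that preserves inclusions in both directions. For $U=\wh{C}(u)$ and any $g$, we have $U=\wh{C}((g+u)-g)$ and $\theta(U)=\wh{C}(T(g+u)-Tg)$. So (\ref{loc}) is just (\ref{bisep}) with base $g$.

Conversely, let $\theta$ be a bijection satisfying (\ref{loc}). Suppose that $f\perp_h g$, and put $U=\wh{C}(g-h)$. Then $f=h$ on $U$, so $Tf=Th$ on $\theta(U)$. To obtain $Tf\perp_{Th}Tg$, it is enough to show that $Tg(y)=Th(y)$ for each $y\notin\theta(U)$. Lemma \ref{glue} gives $k\in A(X,E)$ and a support $\theta(V)\ni y$ with
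\[ Tk=Tg \text{ on } \theta(V), \qquad Tk=Th \text{ on } \theta(U). \]
By (\ref{loc}), $g=k=h$ on $V\cap U$. Also $g=h$ off $U$. Thus $g=h$ on $V$, and so $Tg=Th$ on $\theta(V)$, which contains $y$. The same argument for $T^{-1}$ and $\theta^{-1}$ shows that $Tf\perp_{Th}Tg$ implies $f\perp_h g$.
\end{proof}

\noindent{\bf Remark}. The second half of the proof uses neither that $\theta$ preserves inclusions nor the condition $z=0$ on $D$ in Lemma \ref{glue}. The rest of that lemma needs only compatibility. Hence a locally determined map between compatible spaces is biseparating, whether or not the spaces are basic.

\medskip

Some gluing hypothesis is needed in the first half of the proof.

\begin{ex}
There is a biseparating map of a basic space onto itself that is not locally determined.
\end{ex}

\begin{proof}
Let $X=\{1,2\}$ and $E=\R^2$. Let $A(X,E)$ consist of the functions $[s,t_1,t_2]:i\mapsto(s,t_i)$, where $s,t_1,t_2\in\R$. Every subset of $X$ is a carrier, so the space is basic and every subset is a support. Let $T$ be the involution that fixes $[0,t_1,t_2]$ and sends $[s,t_1,t_2]$ to $[s,t_2,t_1]$ when $s\neq0$.

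Suppose that $f\perp_h g$, with $f\neq h$ and $g\neq h$. Then each of $f,g$ agrees with $h$ somewhere, so all three functions have the same $s$. Hence $T$ composes all three with the same permutation of $X$, and $Tf\perp_{Th}Tg$. Thus $T$ is biseparating.

The functions $[s,0,0]$ and $[s,0,1]$ agree on $\{1\}$. Their images agree only at $1$ if $s=0$, and only at $2$ if $s=1$. So (\ref{loc}) would force $\theta(\{1\})=\emptyset$, and then all functions would agree at $1$, which is false.
\end{proof}

\section{Spaces of continuous functions}\label{s3}

Now let $X,Y$ be completely regular Hausdorff spaces, and let $E,F$ be nonzero Hausdorff topological vector spaces. Write $1\otimes e$ for the constant function with value $e$. For each open set $O$ and each $x\in O$ there is a {\em cutoff}: a continuous function into $[0,1]$ that equals $1$ near $x$ and vanishes near every point outside $O$. Multiplication by cutoffs shows that $C(X,E)$ is compatible and that its carriers form a base for the topology. In particular, $C(X,E)$ is basic and $\wh{C}(u)$ is the closure of $C(u)$.

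The space $Y$ is {\em realcompact} if, for each point $p\notin Y$ of the Stone--\v{C}ech compactification $\beta Y$, some continuous $\gamma:\beta Y\to[0,1]$ has $\gamma(p)=1$ and $\gamma<1$ on $Y$.

The following result is \cite[Theorem 3.8]{FL}, where it is obtained by first constructing a homeomorphism of $\beta X$ onto $\beta Y$. Proposition \ref{four} lets us omit that construction. Intersecting supports and splitting $Y$ into finitely many families of level bands are standard devices; see \cite[\S\S4, 5]{A}. Gluing the images of constant functions is taken from \cite[Lemma 3.7]{FL}.

\begin{thm}\label{realcompact}
If $X$ and $Y$ are realcompact and there is a biseparating map $T:C(X,E)\to C(Y,F)$, then $X$ is homeomorphic to $Y$.
\end{thm}

\begin{proof}
Subtracting $T0$, we may assume that $T0=0$. Fix $0\neq e\in E$. Write $x\sim y$ if $y\in\wh{C}(Tu)$ whenever $u(x)\neq0$. This fails exactly when there are $u,v$ with $u(x)\neq0$, $v(y)\neq0$ and $Tu\perp v$. Since $Tu\perp v$ is equivalent to $u\perp T^{-1}v$, the relation defined in the same way by $T^{-1}$ is the inverse of $\sim$. It therefore suffices to show that $\sim$ is the graph of a continuous map from $X$ to $Y$.

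\medskip

\noindent\underline{Step 1}. Each $x\in X$ is related to some $y\in Y$.

The sets $\wh{C}(Tu)$ with $u(x)\neq0$ are nonempty. They are directed downwards, by Proposition \ref{four} and because $C(X,E)$ is basic. So their closures in $\beta Y$ have a common point $p$. If $p\in Y$, then $x\sim p$.

Suppose that $p\notin Y$. Choose $\gamma$ as above and put $\rho=1/(1-\gamma)$ on $Y$. Then $\rho$ is unbounded on $\wh{C}(Tu)$ whenever $u(x)\neq0$. For $n\in\N$, set
\[ Y_n=\{y\in Y:|\rho(y)-n|<1\},\qquad \alpha_n=(2-|\rho-n|)^+\wedge1. \]
For $j=0,1,2$, the locally finite sum
\[ g_j=\sum_{n\equiv j \ (\mathrm{mod}\ 3)}\alpha_n\cdot T(1\otimes ne) \]
belongs to $C(Y,F)$, and equals $T(1\otimes ne)$ on $Y_n$ whenever $n\equiv j$. The line through $e$ is closed in $E$ and has its usual topology, so the sets $\{ne:n\geq N\}$ are closed and have empty intersection. Hence there are $N$ and a carrier $C(u)\ni x$ on which none of the three continuous functions $T^{-1}g_j$ takes a value $ne$ with $n\geq N$. For $n\geq N$ and $j\equiv n$, we thus have $C(u)\subseteq C(T^{-1}g_j-1\otimes ne)$. Proposition \ref{four} gives
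\[ \wh{C}(Tu)\subseteq\wh{C}(g_j-T(1\otimes ne))\subseteq Y\setminus Y_n. \]
So $\rho<N$ on $\wh{C}(Tu)$, a contradiction.

\medskip

\noindent\underline{Step 2}. The point $y$ is unique and depends continuously on $x$.

By Proposition \ref{four}, $\wh{C}(T(f-g))\subseteq\wh{C}(Tf-Tg)$. Consequently,
\begin{equation}\label{germ}
x\sim y \text{ and } Tf=Tg \text{ near } y \implies f(x)=g(x).
\end{equation}
Let $x\sim y$, let $O$ be an open neighborhood of $y$, and let $\alpha$ be a cutoff for $y$ and $O$. Put $f=T^{-1}(\alpha\cdot T(1\otimes e))$. By (\ref{germ}), $f(x)=e$, while $f(x')=0$ whenever $x'\sim y'\notin O$. Thus $C(f)$ is a neighborhood of $x$ whose points are related only to points of $O$. As $O$ is arbitrary and $Y$ is Hausdorff, this proves both uniqueness and continuity.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} J.~Araujo, {\em Realcompactness and spaces of vector-valued functions}, Fund.\ Math.\ {\bf 172} (2002), 27--40; arXiv:math/0010261.

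\bibitem{C} L.~G.~Cordeiro, {\em A general Banach--Stone type theorem and applications}, arXiv:1711.00545.

\bibitem{FL} X.~Feng and D.~H.~Leung, {\em Nonlinear biseparating maps}, arXiv:2009.11570.

\bibitem{GK} I.~Gelfand and A.~Kolmogorov, {\em On rings of continuous functions on topological spaces}, Dokl.\ Akad.\ Nauk SSSR {\bf 22} (1939), 11--15.

\bibitem{K} I.~Kaplansky, {\em Lattices of continuous functions}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 53} (1947), 617--623.

\bibitem{LT} D.~H.~Leung and W.-K.~Tang, {\em Disjointness preservers and Banach--Stone theorems}, survey, available from \url{https://personal.ntu.edu.sg/weekeetang/Pub/Disjointness%20Preservers.pdf}.

\end{thebibliography}

\end{document}
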